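# Sharp Coupling Thresholds for the Period-Doubling Cascades of Travelling Waves in Coupled Map Lattices, and their Universal Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sotelo Herrera and San Martín constructed, to first order in the coupling $\alpha$, travelling waves of period $2^{p+q}$ in a mean-field lattice of $2^p$ maps. We determine how far these waves exist. For two oscillators with negative Schwarzian derivative we give a necessary and sufficient condition, valid at every coupling. For $2^p$ oscillators at the Feigenbaum point the waves end at $\alpha=(\kappa+o(1))\,2^{-q}\delta^{-p}$ as $p,q\to\infty$. Here $\delta$ is Feigenbaum's constant and $\kappa>0$ is universal. Thus every fixed coupling cuts the cascade off. We also prove that the renormalized lattice converges to a universal limit. For diffusive coupling this limit solves the fixed point equation of Kuznetsov and Pikovsky.

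---

Many extended systems are made of identical units, each of which would reach chaos by period doubling if left alone. It is natural to ask how much of that cascade survives when the units interact. The simplest model is the coupled map lattice (CML)

$$X_i(n+1)=(1-\alpha)f(X_i(n))+\frac{\alpha}{m}\sum_{j=1}^m f(X_j(n)),\qquad i\in\mathbb Z/m,\quad 0\le\alpha\le1. \tag{1}$$

It is a special case of $X(n+1)=Kf(X(n))$, where $f$ acts site by site and $K$ is a Markov operator, that is, a positive linear operator with $K1=1$. A *wave of type $(m,N)$* is a solution of (1) whose $m$ initial values are distinct and which satisfies $X_i(n+N)=X_{i+1}(n)$.

Sotelo Herrera and San Martín [1] obtained waves of type $(2^p,2^q)$ by perturbing a $2^{p+q}$-cycle of $f$, and concluded that the CML inherits the cascade of $f$. The later papers [2,3] are also perturbative. The validity condition in [1] involves only the multiplier of the cycle, which stays bounded along the cascade. It therefore does not show how the admissible coupling depends on $p$ and $q$.

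For two quadratic maps, Carvalho, Fernandez and Vilela Mendes [4] identified the local bifurcation that creates the phase-opposition orbits. Formal renormalization and numerical work indicate that the coupling in (1) scales by a factor 2 at each doubling [5,6,7]. For diffusive lattices Kuznetsov and Pikovsky [8] proposed a universal fixed point with spatial factor $\sqrt2$; see also [9]. We know of no earlier proof of its existence.

In this paper the range of existence of the waves is found exactly for two oscillators (Theorem 2), and with its exact asymptotics for $2^p$ oscillators (Theorem 3). The universal limit is constructed in Theorem 4.

Three ideas are borrowed. We keep a return map as a long product of nearly affine pieces, as Martens does [10]. We freeze the mean field, as in [11,12]. We also use the invariant cone of Eckmann and Epstein [13].

Section 1 treats synchronization, which gives a first obstruction to waves. Section 2 treats the waves and their cascade. Section 3 treats the universal limit, and the last section relates the results to other work.

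## 1. Synchronization along the cascade

### 1.1 The individual dynamics

Except in Theorem 2, our maps have the form $h(x)=F(x^2)$ on $[-1,1]$, with $F$ real-analytic, $F'<0$, $F(0)=1$ and $\lambda:=F(1)\ge-1$. We identify $h$ with $F$. If $\lambda\ge0$, then $h$ has no periods other than 1 and 2.

The map is *renormalizable* if $\lambda<0$ and $h^2(\lambda)\le|\lambda|<h(\lambda)$. Its renormalization is $Rh(x)=\lambda^{-1}h^2(\lambda x)$. We write

$$\psi_0(u)=\lambda^2u,\qquad \psi_1(u)=F(\lambda^2u)^2,\qquad\text{so that}\quad RF=\lambda^{-1}F\circ\psi_1 .$$

Cycles of $h$ of period greater than 2 correspond to cycles of $Rh$ of half the period. When $F(0)\ne1$ we put $RF(u)=s^{-1}F(F(s^2u)^2)$ with $s=F(F(0)^2)$. Then $RF$ is unchanged by a linear conjugation of $h$.

The following facts are known [14,15,16,17].

**(U0)** $R$ has a fixed point $g(x)=F_*(x^2)$, with $\lambda_*=-0.39953\ldots$ and
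$$F_*(u)=1-1.52763u+0.10482u^2+0.02671u^3-0.00353u^4+\cdots.$$
The computer-assisted enclosures [14,17] imply $|F_*'(0)|<1.53$ and $0<-F_*''/F_*'<1/2$ on $[0,1]$. The fixed point of $g$ has multiplier $\mu_*=-1.601\ldots$

**(U1)** Let $D$ be the complex $\rho$-neighbourhood of $[0,1]$, with $\rho$ small. Let $\mathcal A$ be the space of bounded holomorphic functions on $D$ that are real on the real axis. Then $R$ is analytic near $F_*$ in $\mathcal A$. Its derivative there is compact, with a simple eigenvalue $\delta=4.6692\ldots$ and the rest of the spectrum inside the unit circle. The value of $\rho$ is immaterial, since $\psi_0,\psi_1$ contract and so $R$ enlarges domains of analyticity. Note that $\delta\lambda_*^2<1$.

**(U2)** The local unstable manifold is an analytic curve $g_t$ with $Rg_t=g_{\delta t}$. It is transverse to the hybrid classes, so it has the bifurcations of the quadratic family. We scale $t$ so that the following holds for small $|t|$. If $t<0$, then $g_t$ has a period that is not a power of 2. If $t\ge0$, then $g_t$ has a $2^n$-cycle exactly when $t<\delta^{-n}$. That cycle is unique, and its multiplier is never $1$ and equals $-1$ only at $t=\delta^{-n-1}$.

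**(U3)** By the linearization theorem of [16], there is a $C^1$ function $\xi$ near $g$ with $\xi\circ R=\delta\xi$ and $\xi(g_t)=t$. If $\Phi_i\to g$, $n_i\to\infty$ and $\delta^{n_i}\xi(\Phi_i)\to t$ with $|t|$ small, then $R^{n_i}\Phi_i$ is defined for large $i$ and tends to $g_t$.

**Lemma 1.** *Put $Q_F=-F''/F'$. Suppose that $0\le Q_F\le1/2$ on $[0,1]$ and $-0.4\le\lambda<0$. Then $F$ is renormalizable, $0\le Q_{RF}\le1/2$, $\psi_1'<-\lambda^2$ and $\psi_1''>0$.*

**Proof.** Put $l=|\lambda|$. We have $\int_0^1|F'|=1+l$ and $e^{-u/2}\le F'(u)/F'(0)\le1$, so $1\le|F'(0)|\le1.78$. On $[0,l^2]$ it follows that $F\ge1-1.78\,l^2>0.71$ and $|F'|>0.92$. With $F$ and $F'$ evaluated at $l^2u$,

$$\psi_1'=2l^2FF',\qquad -\frac{\psi_1''}{\psi_1'}=l^2\Big(Q_F(l^2u)+\frac{|F'|}{F}\Big),$$

$$Q_{RF}(u)=l^2\Big(Q_F(l^2u)+\frac{|F'|}{F}\big(1-2F^2Q_F(F^2)\big)\Big).$$

These formulas give the three inequalities, because $0.16\,(0.5+1.78/0.71)<1/2$. Also $h(\lambda)>0.71>l$. By convexity $F(u)\le1-(1+l)u$, so
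$$h^2(\lambda)\le 1-(1+l)(1-3.56\,l^2)\le l.\qquad\blacksquare$$

The same formulas, with $|F'(0)|<1.53$, show that every $F$ near $F_*$ satisfies, on $[0,1]$,

$$|\psi_0'|<0.16,\qquad|\psi_1'|<0.49,\qquad 0<-\psi_1''/\psi_1'<0.41. \tag{2}$$

**Lemma 2.** *For each $\varepsilon\in(0,1)$ there is a neighbourhood $\mathcal V_\varepsilon$ of $g$ such that, for all large $p$ and all $\Phi\in\mathcal V_\varepsilon$:*

*i) if $\delta^p\xi(\Phi)\ge1+\varepsilon$, then $\Phi$ has no $2^p$-cycle;*

*ii) if $0\le\delta^p\xi(\Phi)\le1-\varepsilon$, then $\Phi$ has exactly one, and it depends continuously on $\Phi$.*

**Proof.** Fix a large $n$. Under $C^1$ convergence of maps, a limit of $2^n$-cycles is a $2^n$-cycle, or a $2^{n-1}$-cycle with multiplier $-1$. This is because the return map near a limit point is monotone or contracting.

In case i), (U3) gives $j\le p-n$ such that $R^j\Phi$ is close to the arc $(1+\varepsilon)\delta^{-n}\le t\le(1+\varepsilon)\delta^{1-n}$ of the unstable manifold. By (U2) it has no $2^n$-cycle. By Sharkovskii's theorem it has no $2^{p-j}$-cycle.

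In case ii), $R^{p-n}\Phi$ is close to the arc $0\le t\le(1-\varepsilon)\delta^{-n}$. The claim follows from (U2) and the implicit function theorem. $\blacksquare$

From now on $f=f_a$ belongs to an analytic family such that some renormalization $R^{j_0}f_a$ crosses the local stable manifold transversally at $a=a_\infty$. The logistic family, written as $1-ax^2$, is an example [14,15]. The $2^n$-cycle is born at $a_n$, and we orient the parameter so that $a_n$ increases to $a_\infty$.

Put $F_j=R^jf_a$ and $W_q=\{|a-a_\infty|\le c_0\delta^{-q}\}$. With $j_0$ large and $c_0$ small, $F_j$ is near $F_*$ whenever $a\in W_q$ and $j_0\le j\le q$. We assume $q\ge j_0$ and $a\in W_q$. Constants $c,C>0$ depend only on the family.

Transversality gives $\xi(F_{j_0})\sim c\,(a_\infty-a)$, and (U2) and (U3) give $\xi(R^{j_0}f_{a_n})\sim\delta^{j_0-n}$. Hence

$$\delta^p\xi(F_q)=(1+o(1))\,\frac{a_\infty-a}{a_\infty-a_{p+q}}\qquad(q\to\infty). \tag{3}$$

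### 1.2 The return map of the lattice

Let $N=2^q$, $s=f^N(0)$, $I_0=[-|s|,|s|]$ and $I_k=f^k(I_0)$. Then $I_N\subset I_0$. A solution lies *at level $q$* if, after a shift of time, all $X_i(0)$ belong to $I_0$. Since $K$ takes averages, all $X_i(k)$ then belong to $I_k$. The uncoupled waves of type $(2^p,2^q)$ built from the cycles of the cascade lie at level $q$.

Put $A_0(y)=sy$. For $1\le k\le N$ let $A_k:[-1,1]\to I_k$ be affine and onto. Choose the orientations so that $\phi_k=A_{k+1}^{-1}fA_k$ fixes $\pm1$ for $1\le k<N$. Put $B=A_0^{-1}A_N$.

A Markov operator commutes with affine maps of the state variable. The rescaled return map is therefore

$$\mathcal R^q(f,K):=A_0^{-1}(Kf)^NA_0=B\,K\phi_{N-1}\,K\phi_{N-2}\cdots K\phi_1\,K\phi_0 . \tag{4}$$

It maps the unit ball of the supremum norm into itself.

Let $\psi_{j,0},\psi_{j,1}$ be the maps $\psi_0,\psi_1$ of $F_j$. For $k=\sum_{j<q}e_j2^j$ with $e_j\in\{0,1\}$, induction on $q$ gives

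$$f^k(sy)^2=\psi_{0,e_0}\circ\psi_{1,e_1}\circ\cdots\circ\psi_{q-1,e_{q-1}}(y^2). \tag{5}$$

**Lemma 3.** *Let $\eta_k=|I_k|/\operatorname{dist}(0,I_k)$ for $1\le k<N$, and let $\theta=0.65$. Then*

$$\sum_{2^{q-J}\nmid k}\eta_k\le C\theta^J\qquad(0\le J\le q).$$

*On a fixed complex neighbourhood of $[-1,1]$ we have $|\phi_k-\mathrm{id}|+|\phi_k'-1|+|\phi_k''|\le C\eta_k$. As a function of $y^2$, the map $\phi_0$ is holomorphic and uniformly bounded on a fixed neighbourhood of $[0,1]$.*

**Proof.** Let $k$ be an odd multiple of $2^j$. By (5), the squares of the points of $I_k$ form a constant multiple of $\psi_{j,1}(E)$. Here $E$ is the image of $[0,1]$ under the $q-j-1$ inner factors. The function $\psi_{j,1}$ is bounded away from zero and has bounded derivative, so $\eta_k\le C|E|$. By (2), the lengths of all these intervals $E$ add up to at most $C(0.16+0.49)^{q-j}$. Summing over $j<q-J$ proves the first claim.

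On a complex neighbourhood of $[-1,1]$ we have $|f''(z)/f'(z)|\le C/|z|$. Since the $\eta_k$ are bounded, $|\phi_k''/\phi_k'|\le C\eta_k$ on a fixed neighbourhood. Integrating, with $\phi_k(\pm1)=\pm1$, gives the second claim. The last one follows from $|I_1|\asymp s^2$. $\blacksquare$

### 1.3 Nonexistence of waves at large coupling

Write $\operatorname{osc}Y=\sup_iY_i-\inf_iY_i$.

**Theorem 1.** *There is a constant $C_1$, independent of $m$ and $q$, such that:*

*i) if $2^q\alpha>C_1$, every solution of (1) at level $q$ synchronizes exponentially, so none is a wave;*

*ii) if one member of a connected family of waves of type $(m,2^q)$, with $\alpha$ varying, lies at level $q$, then all do.*

**Proof.** i) Each factor $K$ in (4) multiplies the oscillation by $1-\alpha$. Each $\phi_k$ multiplies it by at most $\sup|\phi_k'|$, and $B$ does not increase it. By Lemma 3 the product of these suprema is at most a constant $\Lambda$. One return thus multiplies the oscillation by at most $\Lambda e^{-N\alpha}$.

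ii) Lying at level $q$ is a closed condition. Since $F_q(1)>-1$, the map $f^N$ sends a neighbourhood of $I_0$ into $I_0$. A solution that starts in this neighbourhood is in $I_0$ at every positive multiple of $N$. If it is a wave, it is also there at time 0. So the condition is open as well. $\blacksquare$

There is a fixed $r$ with $[a_q,a_\infty]\subset W_{q-r}$ for large $q$. Along the cascade, the waves of [1] can therefore be continued to a given $\alpha>0$ only if $q\le\log_2(1/\alpha)+C$.

## 2. Analytical study of waves at finite coupling

### 2.1 Travelling waves of two oscillators

The next result needs no renormalization and makes no assumption on the level.

**Theorem 2.** *Let $f$ be a $C^3$ unimodal map of a compact interval $I$, with a single critical point and negative Schwarzian derivative elsewhere. Let $0<\alpha<1$ and $N\ge1$. The CML (1) has a wave of type $(2,N)$ if and only if there is $x\in I$ with*

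$$f^N(x)=x,\qquad(1-\alpha)^N(f^N)'(x)<-1 .$$

**Proof.** Put $\beta=1-\alpha$.

*Necessity.* The two values of a wave differ at all times, because equal values stay equal. Let $H_k$ be the open interval oriented from $X_1(k)$ to $X_2(k)$. Let $H_k'$ be the one oriented from $f(X_1(k))$ to $f(X_2(k))$. By (1), $H_{k+1}$ is $H_k'$ shrunk by the factor $\beta$ about its midpoint.

Some subinterval of $H_k$ is mapped diffeomorphically onto $H_k'$, respecting these orientations. If $H_k$ omits the critical point, take $H_k$ itself. Otherwise take the subinterval adjacent to the endpoint whose image is farther from the critical value. Call the inverse branch $\chi_k:H_k'\to H_k$.

Give each interval its Poincaré metric, which is $|dz|/(1-z^2)$ in an affine coordinate $z\in(-1,1)$. Negative Schwarzian derivative implies that $\chi_k$ strictly contracts this metric at every point [18, Ch. IV]. The inclusion $H_{k+1}\to H_k'$ is $z\mapsto\beta z$. It multiplies the metric by $\beta(1-z^2)/(1-\beta^2z^2)\le\beta$.

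Now $H_N$ is $H_0$ with the opposite orientation. So $\chi=\chi_0\circ\cdots\circ\chi_{N-1}$ is a decreasing uniform contraction of the complete metric space $H_0$. Its fixed point $x$ satisfies $-\beta^N<\chi'(x)<0$. Since $f^N\circ\chi$ is the identity, $x$ is the required point.

*Sufficiency.* Use the coordinates $u=(X_1+X_2)/2$ and $v=(X_1-X_2)/2$. Iterating $N$ times and then exchanging the oscillators gives a map $(u,v)\mapsto(U,vV)$ of the square $I^2$ into itself. Here $U$ is $C^1$, $V$ is continuous, and

$$U(u,0)=f^N(u),\qquad V(u,0)=-\beta^N(f^N)'(u).$$

Every zero with $v>0$ of the vector field $Z=(U-u,\,1-V)$ is a wave. Suppose there is none. Let $\Delta$ be the triangle $I^2\cap\{v\ge\epsilon\}$, with $\epsilon>0$ small. We examine the points of $\partial\Delta$ where $Z$ points straight down, that is, where $U=u$ and $V>1$.

There are none on the two upper sides, because the image of such a point would lie outside the square. On the base $v=\epsilon$, the inequality $V>1$ forces $\partial_uU<1$, by continuity from $v=0$. Hence $Z$ always crosses the downward direction transversally and in the same sense.

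At least one crossing occurs, near $u=x$. Indeed $x$ is interior to $I$, it is a simple zero of $f^N(u)-u$, and $V(x,0)>1$. So $Z$ has nonzero winding number on $\partial\Delta$ and must vanish inside. This is a contradiction. $\blacksquare$

Consider the logistic map with $a_{q+1}<a\le a_\infty$, and let $\mu_q<-1$ be the multiplier of its $2^q$-cycle. At any point of smaller period, the derivative of $f^{2^q}$ is a square. Hence a wave of type $(2,2^q)$ exists, anywhere in phase space, **exactly** when

$$\alpha<1-|\mu_q|^{-1/2^q}. \tag{6}$$

At $a_\infty$ the right side is asymptotic to $2^{-q}\ln|\mu_*|$.

### 2.2 The cascade for $2^p$ oscillators

The main point is that the coupling pushes the return map of each oscillator across the stable manifold, towards the regular side. To measure this, define for $v\in\mathcal A$

$$\ell(v)=D\xi(F_*)[\,vF_*'\,].$$

The functions $v$ produced by the coupling change sign, so they lie outside the cone of [13]. The next lemma covers them.

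**Lemma 4.** *There is $c_*>0$ such that $\ell(v)\ge c_*\,(v(0)-v(1))$ whenever $v\in\mathcal A$ is nonincreasing on $[0,1]$ and $v(0)\ge0$.*

**Proof.** *Step 1: the linearized operator.* An infinitesimal linear conjugation changes $F$ by a multiple of $w_FF'$, where $w_F=2u-F/F'$. Differentiating the formula for $R$ shows that a variation $vF'$ of $F$ produces the variation $(T_Fv+\text{const}\cdot w_{RF})(RF)'$ of $RF$, where

$$T_Fv=\frac{v\circ\psi_0}{\psi_0'}+\frac{v\circ\psi_1}{\psi_1'} .$$

At $F_*$ we drop the subscripts. Then $Tw=w$, $\ell(w)=0$ and $\ell\circ T=\delta\ell$. Modulo $w$, the operator $T$ is conjugate to $DR(F_*)$. By (U1),

$$\delta^{-n}T^nv\to\ell(v)\,e,\qquad\text{where } Te=\delta e,\quad\ell(e)=1. \tag{7}$$

The velocity of $g_t$ at $t=0$ is $(e+\text{const}\cdot w)F_*'$.

*Step 2: the cone.* Let $\Gamma$ consist of the functions with $v\ge0$ and $v'\le0$ on $[0,1]$. If $F$ is as in Lemma 1, then $T_F\Gamma\subset\Gamma$. Indeed $\psi_0<\psi_1$ and $\psi_0'<|\psi_1'|$ give $T_Fv\ge0$, and

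$$(T_Fv)'=v'\circ\psi_0+v'\circ\psi_1-(v\circ\psi_1)\,\psi_1''/\psi_1'^{\,2}\le0 .$$

The cone has interior in $\mathcal A$, so $\ell$ does not vanish identically on it. By (7), $e$ or $-e$ lies in $\Gamma$. That function is analytic and nonzero, hence positive on $[0,1)$. The formulas for $T$ then show that it is positive with negative derivative on all of $[0,1]$. So it is interior to $\Gamma$.

*Step 3: the sign.* Suppose that $-e\in\Gamma$. For small $r_0$, the curve $r\mapsto g_{-r}$, $0\le r\le r_0$, then has these properties:

- it starts at $g$, and $0\le Q_F\le1/2$ along it;
- its velocity is $(v+\text{const}\cdot w_F)F'$ with $v\in\Gamma$;
- for $r>0$, its maps have a period that is not a power of 2.

Take any curve with these three properties. The third gives $\lambda<0$. Differentiating the conjugation invariant $\lambda=F(F(0)^2)/F(0)$ gives

$$\dot\lambda=v(0)|F'(0)|\big(2|F'(1)|-|\lambda|\big)-v(1)|F'(1)| .$$

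This is nonnegative while $|\lambda|\le0.4$, because $|F'(0)|\ge1$ and $|F'(1)|\ge e^{-1/2}$. Hence $\lambda_*\le\lambda<0$ on the whole curve. By Lemma 1 and Step 2, the curve can be renormalized, and the new curve has the same three properties.

It follows that $g_{-r}$ is infinitely renormalizable, so all its periods are powers of 2. This contradiction shows that $e\in\Gamma$. By (7), $\ell\ge0$ on $\Gamma$. Since $T1$ is interior to $\Gamma$, we also get $\ell(1)=\ell(T1)/\delta>0$.

*Step 4: leaving the cone.* Given $v$ as in the statement, define

$$z_0=v-v(1),\qquad d_n=(Tz_n)(1),\qquad z_{n+1}=Tz_n-d_n .$$

Then $z_n\in\Gamma$, $z_n(1)=0$ and $d_n\ge0$. Since $\psi_0(0)=0$ and $\psi_1(0)=1$,

$$\lambda_*^{-2}z_n(0)=z_{n+1}(0)+d_n,\qquad \delta\,\ell(z_n)=\ell(z_{n+1})+d_n\ell(1).$$

By induction $T^nz_0-z_n\in\Gamma$, so $z_n(0)=O(\delta^n)$. As $\delta\lambda_*^2<1$, summing the two recursions gives

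$$z_0(0)=\sum_{n\ge0}\lambda_*^{2n+2}d_n,\qquad 
\ell(z_0)\ge\ell(1)\sum_{n\ge0}\delta^{-n-1}d_n\ge\frac{\ell(1)\,z_0(0)}{\delta\lambda_*^2}.$$

Finally $\ell(v)=\ell(z_0)+v(1)\ell(1)$ and $v(1)\ge-z_0(0)$. The claim follows with $c_*=\ell(1)\big((\delta\lambda_*^2)^{-1}-1\big)$. $\blacksquare$

**Theorem 3.** *There are a constant $\kappa>0$, the same for all families, and a constant $\tau_0>0$ with the following property. Given $\varepsilon\in(0,1)$, let $p$ and $q$ be large enough. For $a_{p+q}\le a\le a_\infty$ and $0\le\alpha\le\tau_02^{-q}$, put*

$$\zeta=\frac{a_\infty-a}{a_\infty-a_{p+q}}+\frac{2^q\delta^p\,\alpha}{\kappa}.$$

*i) If $\zeta\le1-\varepsilon$, the CML (1) has a wave of type $(2^p,2^q)$ at level $q$.*

*ii) If $\zeta\ge1+\varepsilon$, it has none at that level.*

*Moreover, at $a=a_\infty$ let $\alpha_{p,q}$ be the infimum of the couplings with no such wave. Then $c\le2^q\delta^p\alpha_{p,q}\le C$ for all $p\ge1$ and all $q\geq q_0$, with $q_0$ independent of $p$, and*

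$$\lim_{p,q\to\infty}2^q\delta^p\alpha_{p,q}=\kappa .$$

**Proof.** *Step 1: freezing the mean field.* For $b\in[-1,1]^N$ put $M_k(y)=(1-\alpha)y+\alpha b_k$ and

$$\Phi=B\,M_N\phi_{N-1}\cdots M_2\phi_1\,M_1\phi_0 .$$

This is an even unimodal map of $[-1,1]$. By (4), a wave at level $q$ is the same thing as a vector $b$ together with a $2^p$-cycle $y_1,\dots,y_{2^p}$ of $\Phi$ such that

$$b_k=2^{-p}\sum_i\phi_{k-1}M_{k-1}\cdots M_1\phi_0(y_i),\qquad1\le k\le N. \tag{8}$$

*Step 2: a uniform expansion.* Put $\tau=N\alpha$. Regard $\Phi$ and $\Psi_k=\phi_{k-1}\circ\cdots\circ\phi_0$ as functions of $u=y^2$.

Let $u\in D$ and $\tau$ be complex. Compare the orbit of $u$ with the uncoupled orbit of the nearest point of $[0,1]$. For $k\ge1$, the map $\phi_k$ multiplies their distance $d$ by at most $1+C\eta_k$. The map $M_k$ turns $d$ into at most $(1+|\alpha|)d+2|\alpha|$. So $d\le C(\rho+|\tau|)$ throughout, and the orbit stays in the domain of Lemma 3 if $\rho$ and $|\tau|$ are small.

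After decreasing $\rho$, the map $\Phi$ is therefore holomorphic and bounded on $D\times\{|\tau|<\tau_1\}$, uniformly in $q$, $a$ and $b$. Cauchy's estimates and the chain rule give, in $\mathcal A$,

$$\Phi=F_q+\tau\,v_bF_q'+O(\tau^2),\qquad v_b=\frac1N\sum_{k=1}^N\frac{b_k-\Psi_k}{\Psi_k'} . \tag{9}$$

*Step 3: the direction of the perturbation.* Up to an affine map on the left, $\Psi_k$ is $F_0$ composed with the product (5) for the index $k-1$. By the chain rule, $\Psi_k''/\Psi_k'$ is a sum with one term for each nonlinear factor.

The factor $F_0$ and the factors with $j<j_0$ contribute $O(0.49^q)$. Number the other nonlinear factors $r=0,1,\dots$ from the inside. Each is decreasing. By (2), the $r$-th term has sign $(-1)^{r+1}$ and modulus at most $0.41\cdot0.49^r$. Hence, for large $q$,

$$|\Psi_k''/\Psi_k'|\le\frac{0.41}{1-0.49^2}+O(0.49^q)<0.6\quad\text{on }[0,1].$$

Write $b_k=\Psi_k(u_k)$ with $u_k\in[0,1]$. The last bound gives $|b_k-\Psi_k|/|\Psi_k'|\le(e^{0.6}-1)/0.6$. Therefore

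$$\Big(\frac{b_k-\Psi_k}{\Psi_k'}\Big)'=-1-\frac{b_k-\Psi_k}{\Psi_k'}\cdot\frac{\Psi_k''}{\Psi_k'}\le e^{0.6}-2<-0.17 .$$

Each summand of $v_b$ vanishes at $u_k$, so it is nonnegative at 0. Lemma 4 gives $\ell(v_b)\ge c_1:=0.17c_*$ for **every** $b$.

The same series bounds $\Psi_k''/\Psi_k'$ on $D$. So $v_b$ is bounded in $\mathcal A$ and uniformly Lipschitz in $b$ for the supremum norm. Since $\xi$ is $C^1$, (9) yields

$$\xi(\Phi)=\xi(F_q)+\tau\,(\ell(v_b)+o(1)) \tag{10}$$

as $F_q\to F_*$ and $\tau\to0$, uniformly in $b$. In our range of $a$ we have $\xi(F_q)\ge0$, and $F_q\to F_*$ as $p,q\to\infty$.

*Step 4: the constant $\kappa$.* For a binary word $\omega$, let $\psi_\omega$ be the corresponding composition of the maps $\psi_0,\psi_1$ of $F_*$. Let $\nu$ be the probability measure that gives mass $2^{-|\omega|}$ to each interval $\psi_\omega[0,1]$. Put $\bar b_k=\int\Psi_k\,d\nu$.

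The $k$-th summand of $v_{\bar b}$ does not change when $\Psi_k$ is composed on the left with an affine map. It thus depends only on $\Psi_k''/\Psi_k'$, and the dependence is Lipschitz on bounded subsets of $\mathcal A$. Keeping only the $n$ innermost factors of $\Psi_k$ changes $\Psi_k''/\Psi_k'$ by $O(2^{-n})$. For fixed $n$, those factors converge to the ones of $F_*$, and each word of length $n$ occurs equally often. Hence, as $p,q\to\infty$,

$$v_{\bar b}\longrightarrow\bar v:=\lim_{n\to\infty}2^{-n}\sum_{|\omega|=n}\frac{\int\psi_\omega\,d\nu-\psi_\omega}{\psi_\omega'}\quad\text{in }\mathcal A .$$

Define

$$\kappa=1/\ell(\bar v). \tag{11}$$

This number is positive by Step 3, and it depends only on $F_*$.

Now let $p,q\to\infty$ and $\tau\to0$, so that $\Phi\to g$. For each fixed $n$, any $2^p$-cycle of $\Phi$ visits the $2^n$ renormalization intervals of level $n$ equally often. By (5), the distribution of the $y_i^2$ tends to $\nu$. The $\Psi_k$ are uniformly Lipschitz, and the maps in (8) differ from them by $O(\tau)$. Consequently

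$$\text{the right side of (8) equals }\bar b_k+o(1),\text{ uniformly in }k\text{ and }b. \tag{12}$$

*Step 5: nonexistence.* Choose $\tau_0$ so small that, for large $p$ and $q$, we have $\Phi\in\mathcal V_{1/2}$ and $\xi(\Phi)\ge c_1\tau/2$ whenever $\tau\le\tau_0$.

Suppose that a wave exists. Lemma 2 gives $\tau\le3\delta^{-p}/c_1$, which tends to zero. Then (8) and (12) give $b=\bar b+o(1)$. By (3), (10) and (11), $\delta^p\xi(\Phi)=\zeta+o(1)$. A second application of Lemma 2 gives $\zeta\le1+o(1)$. This proves ii).

*Step 6: existence.* Let $\zeta\le1-\varepsilon$, so that $\tau\le\kappa\delta^{-p}$. Put
$$H=\{b\in[-1,1]^N:\|b-\bar b\|_\infty\le\varepsilon'\}.$$
By (3) and (10), there is $\varepsilon'>0$ such that $0\le\delta^p\xi(\Phi)\le1-\varepsilon/2$ on $H$ for all large $p$ and $q$. By Lemma 2, $\Phi$ has a $2^p$-cycle that depends continuously on $b\in H$. By (12), the right side of (8) maps $H$ into itself. Brouwer's theorem gives a solution of (8). This proves i).

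Statements i) and ii) give the limit of $2^q\delta^p\alpha_{p,q}$, and the two-sided bound for large $p$. For the finitely many remaining $p$, the upper bound is Theorem 1. For the lower bound, the $2^p$-cycle of $g$ has multiplier different from 1. By (9) it persists for every $b$ when $q$ is large and $\tau$ is small. Brouwer's theorem then applies on the whole cube $[-1,1]^N$. $\blacksquare$

**Remarks.**

1. The waves found here continue those of [1]. The map of $H$ in Step 6 depends continuously on $\alpha$ and is constant when $\alpha=0$. By Browder's theorem [19], its fixed points contain a connected set that joins the uncoupled wave to $\zeta=1-\varepsilon$. By Theorem 1 ii), no connected family issuing from that wave can reach $\zeta=1+\varepsilon$.

2. The factors $2^{-q}$ and $\delta^{-p}$ have different origins. During the first $q$ renormalizations the oscillators move together, and the coupling only accumulates in time. During the last $p$ they are out of phase, and the coupling acts like a change of the parameter $a$.

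## 3. The universal limit of the CML

We now allow general couplings on any number of sites, finite or infinite. Operators act on bounded measurable functions. The norm $\|\cdot\|_{C^1}$ is the supremum of a map and of its derivative over the unit ball.

**Theorem 4.** *i) For every Markov operator $K$ and $0\le J\le q$,*

$$\big\|\mathcal R^q(f,K)-\mathcal R^J\big(R^{q-J}f,\,K^{2^{q-J}}\big)\big\|_{C^1}\le C\theta^J ,$$

*where $C$ does not depend on $K$.*

*ii) Let $a(q)\in W_q$ satisfy $\xi(R^qf_{a(q)})\to t$. Let $K_q$ be Markov operators and $(P_\sigma)$ a Markov semigroup such that $K_q^{2^{q-J}}\to P_{2^{-J}}$ in norm for each $J$. Then $\mathcal R^q(f_{a(q)},K_q)$ converges in $C^1$ to*

$$G_{t,P}=\lim_{J\to\infty}\mathcal R^J\big(g_{t\delta^{-J}},P_{2^{-J}}\big),$$

*which does not depend on the family. For small $|t|$, with $\lambda=g_t(1)$ and $P'_\sigma=P_{2\sigma}$,*

$$\lambda^{-1}G_{t,P}\big(G_{t,P}(\lambda Y)\big)=G_{\delta t,P'}(Y). \tag{13}$$

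**Proof.** i) Put $M=2^{q-J}$. The second map is the product (4) with the factors $K$ gathered into one factor $K^M$ after each block of $M$ maps $\phi_k$. Deleting every $\phi_k$ with $M\nmid k$ turns both maps into the same product,

$$B\,K^M\phi_{N-M}\cdots K^M\phi_M\,K^M\phi_0 .$$

We delete these factors one at a time. All factors preserve the unit ball, and $\|K\|=1$. By Lemma 3, every partial product that occurs has first and second derivatives bounded by $C$.

One deletion replaces a map $U\circ\phi_k\circ V$ by $U\circ V$. By the chain rule and Lemma 3, this changes it by at most $C\eta_k$ in $C^1$. These changes add up to at most $C\theta^J$.

ii) Put $G^J=\mathcal R^J(g_{t\delta^{-J}},P_{2^{-J}})$. For fixed $J$, (U3) gives $R^{q-J}f_{a(q)}\to g_{t\delta^{-J}}$. The second map in i) has a fixed number of factors, so it tends to $G^J$. Hence

$$\limsup_{q\to\infty}\|\mathcal R^q(f_{a(q)},K_q)-G^J\|_{C^1}\le C\theta^J .$$

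Both sequences are therefore Cauchy, and they have the same limit. Finally,
$$\lambda^{-1}G^J(G^J(\lambda Y))=\mathcal R^{J+1}(g_{t\delta^{-J}},P_{2^{-J}})(Y).$$
The right side is the approximation of order $J+1$ to $G_{\delta t,P'}(Y)$. Letting $J\to\infty$ gives (13). $\blacksquare$

For the lattice (1) with $\alpha=\tau2^{-q}$, the hypothesis holds with $P_\sigma Y=e^{-\tau\sigma}Y+(1-e^{-\tau\sigma})\operatorname{mean}Y$. Equation (13) then says that renormalization acts on the full nonlinear limit by $(t,\tau)\mapsto(\delta t,2\tau)$.

Now take the nearest-neighbour coupling on $\mathbb Z$,

$$(KX)_i=(1-\alpha)X_i+\tfrac{\alpha}{2}(X_{i-1}+X_{i+1}), \tag{14}$$

with a **fixed** $\alpha\in(0,1)$. Represent a configuration as a step function on cells of length $(\alpha2^q)^{-1/2}$. Let $K_q$ act on $L^\infty(\mathbb R)$ by averaging over each cell and then applying $K$.

By the local central limit theorem, the kernel of $K_q^{2^{q-J}}$ converges in $L^1$ to the Gaussian of variance $2^{-J}$, uniformly in the starting point. So Theorem 4 applies with the heat semigroup. The dilation $SY(x)=Y(x/\sqrt2)$ satisfies $P_{2\sigma}S=SP_\sigma$. At $a=a_\infty$, equation (13) for $G=G_{0,P}$ becomes

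$$G(Y)=\lambda_*^{-1}S^{-1}\,G\big(G(\lambda_*SY)\big).$$

This is the Kuznetsov–Pikovsky equation. Its solution $G$ is thus the limit of the rescaled lattice for every family considered here and every $\alpha\in(0,1)$.

With this coupling, waves occur at arbitrarily high levels even though $\alpha$ is fixed.

**Theorem 5.** *Let $a=a_\infty$, and use the coupling (14) on a ring of $2L$ sites, with $0<\alpha\le1/2$ fixed. Let $L_q$ be the least $L$ for which there is a nonsynchronized solution at level $q$ with $X_i(n+2^q)=X_{i+L}(n)$. For all large $q$,*

$$c\sqrt{\alpha2^q}\le L_q\le\big\lceil4\sqrt{\alpha2^q}\,\big\rceil .$$

**Proof.** The eigenvalues of $K$ are $k_j=1-\alpha(1-\cos(\pi j/L))$, for $0\le j\le L$. They lie in $[0,1]$ and decrease with $j$.

For the upper bound take $L=\lceil4\sqrt{\alpha N}\,\rceil$. The return map followed by the shift of $L$ sites preserves the cube of configurations with $Y_{-i}=Y_i$ and $|Y_i|\le1$. The map $R^qf$ is concave, because $Q_{F_q}\le1/2$. So there is exactly one constant fixed point, and it is interior.

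On the modes $\cos(\pi ji/L)$, the derivative at that point has eigenvalues $(-1)^j\mu_qk_j^N$, where $\mu_q\to\mu_*$. We have $k_j^N\to e^{-\pi^2j^2/32}$ and $\pi^2/32<\ln|\mu_*|<9\pi^2/32$. Thus the eigenvalue with $j=1$ exceeds 1, and all the others are less than 1. The constant fixed point has index $-1$. The indices of a self-map of a cube add up to $1$, so there is a nonconstant fixed point.

For the lower bound put $M=2^{q-J}$. The two maps of Theorem 4 i) agree on constants, and their difference has Lipschitz constant at most $C\theta^J$. Comparing $Y$ with the nearest constant shows that this difference has oscillation at most $C\theta^J\operatorname{osc}Y$.

The formula for $k_j$ gives the usual mixing bound $\operatorname{osc}K^MY\le Ce^{-c\alpha M/L^2}\operatorname{osc}Y$. Arguing as in Theorem 1, we obtain

$$\operatorname{osc}\mathcal R^q(f,K)(Y)\le C\big(e^{-c\alpha M/L^2}+\theta^J\big)\operatorname{osc}Y .$$

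Fix $J$ large. If $L^2/(\alpha N)$ is small enough, the factor is less than 1, and every solution at level $q$ synchronizes. $\blacksquare$

## 4. Discussion and conclusions

The first-order waves of [1] have been replaced by exact ones, and the coupling at which they disappear has been located. The results connect with earlier work as follows.

i) For a fixed cycle, the perturbative construction of [1] applies to any $C^2$ map. The sharp statements here concern maps with negative Schwarzian derivative, or families in the quadratic Feigenbaum class. In that class the cascade of waves is inherited only in the limit $\alpha\to0$. At $a_\infty$, the wave of type $(2^p,2^q)$ can be continued until $2^q\delta^p\alpha$ reaches $\kappa$, asymptotically, and no further.

ii) The curve (6) is the local bifurcation curve of [4]. Theorem 2 shows that it is the global boundary of existence, and gives the corresponding criterion for every $N$, including chaotic maps.

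iii) Theorem 4 proves the scaling of the dissipative coupling described in [5,6,7]. It also proves existence of, and convergence to, the fixed point of [8]. It does not treat inertial coupling, which is not of the form $Kf$.

iv) Some questions remain open. For $p\ge2$ we have not excluded waves outside level $q$, or waves with $\tau_0<2^q\alpha\le C_1$. For large $p$ and $q$, such waves cannot be connected to those of [1]. We make no claim about the stability of the waves, and the constant (11) has not been evaluated numerically.
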